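\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{bem}[satz]{Remark}
\newtheorem{bsp}[satz]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ot}{\otimes}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\DD}[2]{D^{\cN}_{#1,#2}(G,K)}
\newcommand{\pf}{\noindent{\bf Proof\,:}\quad}
\newcommand{\pfof}[1]{\noindent{\bf Proof of #1\,:}\quad}
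\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large\sc The relative dimension subgroups of arbitrary groups\\[1mm] in higher degrees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $K$ be any subgroup of a group $G$. We determine the relative dimension subgroup $G\cap(1+I_R(K)I_R(G)+I_R^n(G))$, and its analogue for N-series, for every $n\ge3$ and every commutative ring $R$ in which $(n-2)!$ is invertible. For $n=3$ this is Hartl's theorem. For $n=4$ we treat all rings. For central $K$, and hence for ordinary dimension subgroups, we obtain a formula over $\Z_{(p)}$ for every prime $p>n/2$. We also show that for $n\ge4$, in contrast to $n=3$, commutator words in a bounded number of variables do not suffice as generators.
\end{abstract}

\noindent Mathematical subjects classification: 20C07 (Primary), 20F14, 17B35 (Secondary).

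\section{Introduction}

An N-series $\cN=\{N_i\}$ of a group $G$ filters the group algebra over a commutative ring $R$ by ideals $I^n_{R,\cN}(G)$. For the lower central series $\gamma=\{G_i\}$ these are the powers of the augmentation ideal $I_R(G)$. One would like to recognize, inside $G$, the {\em relative dimension subgroups}
\[ \DD nR=G\cap\big(1+I_R(K)I_R(G)+I^n_{R,\cN}(G)\big),\qquad K\le G. \]
For $K=1$, $R=\Z$ and $\cN=\gamma$ these are the classical groups $D_n(G)$, which can be larger than $G_n$ by the example of Rips \cite{Rips}. Tahara \cite{Ta} computed them for $n=4,5$. Sjogren \cite{Sj} bounded the exponent of $D_n(G)/G_n$, Bartholdi and Mikhailov \cite{BM} found torsion at every prime, and Tursunbaev \cite{Tu} recently proved that these quotients are exactly the abelian groups annihilated by ${\rm lcm}(1,\dots,n-2)$. Mikhailov \cite{Mi} expresses them through limits over free presentations. These results for general $n$ do not provide generators.

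In the relative case, Hartl \cite{Ha} computed $\DD3R$ for all $K$, $\cN$ and $R$, extending Sandling's theorem for $K=1$ \cite{Sa}. In higher degrees there are the qualitative results of Kuz'min \cite{Ku}, and Gupta's generators, modulo $[G_2,K]G_n$, for $G$ free and $K\supset G_2$ \cite{Gu}. For $n=4$ and $R=\Z$ there are the results of Hartl, Mikhailov and Passi on central $K$ \cite{HMP} and those of Mikhailov and Passi on free group rings \cite{MP1,MP2}. The case $n=4$, $K$ normal is announced as work in progress in \cite{Ha2}.

In section 2 we extend Hartl's theorem to all $n$, assuming that $(n-2)!$ is invertible in $R$. This assumption is empty for $n=3$. The answer is the image, under an explicit commutator map, of the kernel of an explicit map between tensor products of filtered abelian groups. Unlike in degree 3, it cannot be generated by commutator words in boundedly many variables (Example \ref{ex}). The next two sections concern the excluded primes. In section 3 we treat central $K$ over $\Z_{(p)}$ for $n/2<p<n$. Even for $K=1$ this gives a formula in a range where $p$-torsion does occur in $D_n(G)/G_n$. In section 4 we settle $n=4$ without any restriction. We do not obtain a formula for $n\ge5$ at the remaining primes, and we do not consider the Fox subgroups of \cite{Ha} with $H\ne G$.

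Our tools are the Lazard correspondence \cite{La}, symmetrization, the Eulerian idempotents (see \cite{Re}) and Fox calculus. Lie methods at large primes are classical for $K=1$; compare Moran \cite{Mo}. Obstructions of degree $p$, as in section 3, go back to Cohn \cite{Co} and also underlie examples in \cite{Tu}.

\section{The $n$-th relative dimension subgroup}

An N-series is a chain of subgroups $G=N_1\supset N_2\supset\cdots$ with $[N_i,N_j]\subset N_{i+j}$, where $[a,b]=aba^{-1}b^{-1}$. The ideal $I^n_{R,\cN}(G)$ is spanned by the products $(a_1-1)\cdots(a_r-1)$ with $a_j\in N_{i_j}$ and $\sum i_j\ge n$. We write $G^m$ for the subgroup generated by the $m$-th powers.

Fix $n\ge3$, a subring $\Lambda\subset\Q$ and an integer $c$ such that
\[ 1/c!\in\Lambda\qquad\mbox{and}\qquad n\le 2c+2 . \]
The main case is $c=n-2$; sections 3 and 4 use other values. A nilpotent group is {\em local} if it has unique $q$-th roots for every prime $q$ invertible in $\Lambda$. We use the standard properties of localization of nilpotent groups \cite{HMR}.

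Let $R$ be a $\Lambda$-algebra. The groups $1+I^i_{R,\cN}(G)/I^n_{R,\cN}(G)$ are local. Hence the algebra $R(G)/I^n_{R,\cN}(G)$ does not change if $G$ and $N_i$ are replaced by the localizations of $G/N_n$ and $N_i/N_n$. The right ideal generated by $I_R(K)$ does not change either when $K$ is replaced by the localization of its image. So $\DD nR$ is the preimage of the corresponding subgroup of the localization, and without loss of generality {\em we assume that $N_n=1$ and that $G$, $N_i$, $K$ are local}. For a finite $p$-group and $\Lambda=\Z_{(p)}$ no localization is needed, and $\DD n\Z=\DD n\Lambda$ by Lemma \ref{coef} below.

The Lazard correspondence \cite{La} identifies local groups of class at most $c$ with Lie $\Lambda$-algebras of class at most $c$. Local subgroups correspond to subalgebras, and local normal subgroups to ideals, with the same cosets. It applies to $N_2$, whose class is at most $(n-1)/2$, and to $G/N_{c+1}$. Put
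\[ L=G/N_{c+1},\qquad L_i=N_iN_{c+1}/N_{c+1},\qquad \fk=KN_{c+1}/N_{c+1}. \]
Lie brackets are denoted by $\br xy=T_xy$.

Let $f$ be a homogeneous Lie polynomial over $\Lambda$ of degree $d\ge\max(2,n-c)$. We shall see after Lemma \ref{free} that $\exp f(X_1,\dots,X_r)$ is, modulo degree $n$, a group word $w_f$ in the $e^{X_i}$ with exponents in $\Lambda$, whose values on $G$ depend only on the arguments modulo $N_{c+1}$. By means of $w_f$ we {\em evaluate $f$ on $L$ with values in $N_2$}. Multilinear polynomials give multilinear maps.

Tensor, exterior and symmetric products are taken over $\Lambda$. In any such product, $F^n$ is the span of the products of elements $x_j\in L_{i_j}$ with $\sum i_j\ge n$. A product of submodules stands for its image. Put
\[ S^+L=\bigoplus_{k=1}^{c}S^kL,\qquad \Omega=\bigoplus_{d=2}^{c+1}\Omega_d,\qquad \Omega_d=(L\wedge L)\ot S^{d-2}L . \]
We define linear maps $\ell\colon\Omega\to L\ot S^+L$, $\Phi\colon L\ot S^+L\to L\ot S^+L$ and, for $d\ge n-c$, $\theta\colon\Omega_d\to N_2$, by polarizing the formulas
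\begin{align*}
\ell(a\wedge b\ot u)&=a\ot bu-b\ot au,\\
\Phi(y\ot x^k)&=\sum_{j=0}^{k-1}\frac1{j+1}\binom kj\,T_x^jy\ot x^{k-j},\\
\theta(a\wedge b\ot x^{d-2})&=\frac1{d(d-1)}\sum_{i=1}^{d-1}\binom di\br{T_x^{i-1}a}{T_x^{d-1-i}b}.
\end{align*}
All coefficients lie in $\Lambda$: if $d\le c+1$ is not invertible, it is a prime and divides $\binom di$. The map $\Phi$ is unipotent and preserves $F^n$. For $c=n-2$ and $m\ge0$ put
\[ U_m=\theta\big\{\,\omega\in\Omega\ \big|\ \Phi\ell(\omega)\in(\fk+mL)\ot S^+L+F^n\,\big\}. \]
If $m>0$ and $p=n-1$ is a prime dividing $m$, let
\[ \Delta_m=U_m\,G^{pm}\,V^m,\qquad V=\{a\in G\mid a^{m/p}\in KN_2G^m\}. \]
In all other cases let $\Delta_m=U_mG^m$. Finally, let $\sigma(R)$ be the set of primes $p$ with $p^eR=p^{e+1}R$ for some $e\ge0$, and let $e(p)$ be the least such $e$. A $\sigma(R)$-number is a product of primes from $\sigma(R)$.

\begin{satz}\label{main}
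Let $n\ge3$ and $c=n-2$, and let $R$ be a commutative $\Lambda$-algebra. If $R$ has characteristic $m>0$ then $\DD nR=\Delta_m$. If $R$ has characteristic $0$ then
\[ \DD nR=\{g\in G\mid g^k\in U_0\mbox{ for some $\sigma(R)$-number }k\}\ \cap\bigcap_{p\in\sigma(R)}\Delta_{p^{e(p)}} . \]
Moreover, $\DD n\Lambda=U_0$.
\end{satz}

For $n=3$ and $\Lambda=\Z$ we have $\Phi={\rm id}$, and $\theta\colon L\wedge L\to N_2$ is the commutator map. By \cite[Lemma 2.7]{Ha} and the description of Tor used there, $U_m$ is then generated by the elements $[a,b^k]$ with $a^k,b^k\in KN_2G^m$. So we recover \cite[Theorems 2.1 and 2.2]{Ha}. In higher degrees the formula simplifies for normal subgroups.

\begin{kor}\label{normal}
Let $n\ge4$ and $c=n-2$, and let $K$ be normal. Then $U_m$ is spanned by the elements
\[ \sum_j T_{x_j}^{\,s}k_j\qquad\mbox{such that}\qquad \sum_j k_jx_j^s\in F^n\subset S^{s+1}L, \]
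where $1\le s\le n-3$, $x_j\in L$ and $k_j\in\fk+mL$.
\end{kor}

For $K=1$ this gives $\DD n\Lambda=1$. That conclusion fails over $\Z_{(p)}$ for every $p\le n-2$, by \cite[Theorem 1.2]{Tu}, so the hypothesis on primes cannot be weakened. The next example shows that sums of unbounded length are unavoidable.

\begin{bsp}\label{ex}\rm
Let $n\ge4$ and $r\ge1$, and let $p\ge n-1$ be a prime. We construct a finite $p$-group $G$, with $\cN$ and $K$, such that {\em $D=\DD n\Z$ is not generated by the groups $D\cap[H,H]$, where $H$ runs through the subgroups with fewer than $r$ generators.}

Let $A$ be the free $\Z/p^8\Z$-module with basis $x_i,z_i$, $1\le i\le4r$. Divide the indices into four blocks of size $r$. Put $d_i=p^2$ on blocks $1,3$ and $d_i=p^4$ on blocks $2,4$. Let $g$ be an integral $r\times r$ matrix whose characteristic polynomial is irreducible modulo $p$. Let $a$ be the antisymmetric matrix whose only nonzero blocks on or above the diagonal are
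\[ a^{13}=p^3I,\qquad a^{14}=a^{23}=p^4I,\qquad a^{24}=p^5g. \]
Let $B$ be spanned by the $d_ix_i$ and the $z_i$, and let $P\subset B$ be spanned by the elements $k_l=\sum_ja_{jl}x_j-d_lz_l$. Define
\[ G=A\times(A\wedge A)/(B\wedge B),\qquad (x,u)(y,v)=(x+y,\,u+v+\tfrac12x\wedge y). \]
With $h=\lceil n/2\rceil$, put $N_i=B\times G_2$ for $2\le i\le h$, $N_i=G_2$ for $h<i<n$, $N_n=1$ and $K=P\times G_2$. Then $L=A$ is abelian, and $\theta$ vanishes in degrees $d>2$. As $1+h<n\le2h$, Theorem \ref{main} says that $D$ consists of the classes of those $\omega\in A\wedge A$ for which $\ell\omega\in P\ot A+B\ot B$.

For such an $\omega$ write $\ell\omega\equiv\sum M_{li}\,k_l\ot x_i$ modulo $B\ot B$. Comparing the coefficients of $z_l\ot x_i$ and $x_i\ot z_l$ gives $d_i\mid d_lM_{li}$. Hence $M^{12}\equiv M^{34}\equiv0$ modulo $p^2$. The coefficient $Y_{ji}$ of $x_j\ot x_i$ is congruent to $(aM)_{ji}$ modulo $d_jd_i$. Divide the blocks $Y^{13},Y^{14},Y^{23},Y^{24}$ by $p^3,p^4,p^4,p^5$ respectively, and reduce modulo $p$. We find
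\[ \bar Y^{13}=\bar Y^{23}=\bar M^{33},\qquad \bar Y^{14}=\bar M^{44},\qquad \bar Y^{24}=g\bar M^{44}. \]
Since $Y$ is antisymmetric, the same calculation for the transposed blocks gives $\bar Y^{13}=\bar Y^{14}$ and $\bar Y^{24}=\bar Y^{23}g$. So $\chi(\omega)=\bar Y^{13}$ defines a homomorphism from $D$ to the centralizer of $g$ modulo $p$, which is a field.

If $\omega\in[H,H]$ with $H$ as above, then $Y^{13}$ is congruent modulo $p^4$ to an integral matrix of rank less than $r$. Thus $\chi(\omega)$ is singular, and therefore zero. On the other hand, the alternating tensor
\[ \sum a_{jl}\,x_j\ot x_l=\sum k_l\ot x_l+\sum z_l\ot d_lx_l \]
defines an element of $D$ on which $\chi$ takes the value $I$.\eop
\end{bsp}

We turn to the proof of Theorem \ref{main}. The first lemma is a form of the universal coefficient decomposition used in \cite{Ha}. It holds for any $\Lambda$ and needs no assumption on $G$.

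\begin{lem}\label{coef}
Let $R$ be a commutative $\Lambda$-algebra. If $R$ has characteristic $m>0$ then $\DD nR=\DD n{\Z/m\Z}$. Otherwise $g\in\DD nR$ if and only if $g^k\in\DD n\Lambda$ for some $\sigma(R)$-number $k$ and $g\in\DD n{\Z/p^{e(p)}\Z}$ for all $p\in\sigma(R)$.
\end{lem}

\pf Let $P=I_\Lambda(G)/(I_\Lambda(K)I_\Lambda(G)+I^n_{\Lambda,\cN}(G))$. Then $g\in\DD nR$ exactly when the class of $g-1$ lies in the kernel of $P\to R\ot P$. In characteristic $m>0$ this kernel is $mP$. In characteristic $0$ it is the sum, over $p\in\sigma(R)$, of $p^{e(p)}$ times the $p$-torsion of $P$. Both assertions are immediate for $P=\Lambda$ and $P=\Lambda/p^j\Lambda$, and they pass to direct sums and direct limits. The second kernel consists of the $\sigma(R)$-torsion elements lying in every $p^{e(p)}P$.

Now $P$ is a nilpotent right $G$-module and $g^k-1=(g-1)\sum_{j\ge1}\binom kj(g-1)^{j-1}$. So if $g^k-1$ vanishes in $P$, a power of $k$ kills the class of $g-1$. Conversely, if $k$ kills this class, then $g^l-1$ vanishes in $P$ for a large power $l$ of $k$.\eop

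Next we pass to a free object. Let $\mathcal X$ be an alphabet whose letters have positive integer weights. Let $\cB$ be the free associative $\Q$-algebra on $\mathcal X$ modulo the words of weight $\ge n$, and let $\cB_i$ be spanned by the words of weight $\ge i$. Inside $\cB$ consider
\begin{itemize}
\item the Lie $\Lambda$-algebra $\fF$ generated by $\mathcal X$;
\item the $\Lambda$-algebra $\cA$ generated by the elements $e^X$, $X\in\mathcal X$;
\item the local group $\Gamma\subset\cA$ generated by the elements $e^X$.
\end{itemize}
Put $\fF_i=\fF\cap\cB_i$, $\cA_i=\cA\cap\cB_i$ and $\Gamma_i=\Gamma\cap(1+\cB_i)$.

We use the following standard facts, which come from the theorem of Magnus and Witt with weights \cite[Chapter I]{La} by localization. The words of weight $<n$ in the elements $e^X-1$ form a basis of $\cA$. The module $\fF$ has a homogeneous basis and is a direct summand of the $\Lambda$-span of the words in $\mathcal X$. Taking leading terms gives $\Gamma_i/\Gamma_{i+1}\cong\fF_i/\fF_{i+1}$. The local group $\Gamma_i$ is generated by the commutators of weight $\ge i$ in the $e^X$, and $\cA=\Lambda(\Gamma)/I^n_{\Lambda,\{\Gamma_i\}}(\Gamma)$. Finally, any assignment of elements of $N_i$ to the generators of weight $i$ extends to a homomorphism $\phi\colon\Gamma\to G$.

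Choose $\mathcal X$ and $\phi$ so that $\phi(\Gamma_i)=N_i$ for all $i$. Let $\rho\colon\cA\to\Lambda(G)/I^n_{\Lambda,\cN}(G)$ be the induced surjection. Put $\tilde K=\phi^{-1}(K)$ and, for $m\ge0$, define the right ideal
\[ J=(\tilde K-1)\cA_1+m\cA_1 . \]

\begin{lem}\label{free}
{\rm(a)} Let $\fM=\cA_2\cap\Q\fF$. Then $\log\Gamma_2=\fM$. Modulo $\cB_{c+1}$ the sets $\log\Gamma_i$ and $\fF_i$ coincide.

{\rm(b)} A product of at least $n-c$ elements of $\cB_1$ depends only on their classes modulo $\cB_{c+1}$. If the factors lie in $\fF$, the product lies in $\cA$.

{\rm(c)} $\DD n{\Lambda/m\Lambda}=\phi(\Gamma\cap(1+J))=\phi(\Gamma\cap(1+J+\Ker\rho))$.
\end{lem}

\pf (a) As $\cB_2^{c+1}=0$, the maps $\log$ and $\exp$ are inverse bijections between $1+\cA_2$ and $\cA_2$. The Campbell--Hausdorff formula now gives $\log\Gamma_2\subset\fM$. Conversely, let $W\in\fM\cap\cA_i$. Its component of weight $i$ has coefficients in $\Lambda$, hence lies in $\fF$, and is the leading term of some $g\in\Gamma_i$. Then $\log(g^{-1}e^W)\in\fM\cap\cA_{i+1}$, and descending induction gives $e^W\in\Gamma_2$. Modulo $\cB_{c+1}$, the algebra $\cA$ is the $\Lambda$-span of the words in $\mathcal X$, and the same argument applies in all weights.

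(b) This follows from $\cB_{c+1}\cB_{n-c-1}=0$ and $\fF\subset\cA_1+\cB_{c+1}$.

(c) Let $Z=\Ker\phi$. Then $\Ker\rho=(Z-1)\cA$, and the equality of the first and the last group is clear. Since $Z\subset\tilde K$, the map $z\mapsto z-1$ is a homomorphism from $Z$ to $\cA/J$. Its image is a $\Lambda$-submodule because $Z$ is local, so it equals $(J+\Ker\rho)/J$. Thus $w-1\in J+\Ker\rho$ implies $w-1\equiv z-1$ modulo $J$ for some $z\in Z$. Then $z^{-1}w-1\in J$.\eop

For $w\in\Gamma_2$, the elements $w-1$ and $\log w$ differ by a factor in $1+\cA_1$. In particular they lie in the same right ideals of $\cA$. By (a), $\phi$ induces surjective Lie homomorphisms
\[ \psi=\phi\circ\exp\colon\fM\to N_2,\qquad \bar\psi\colon\fF\to L,\qquad\mbox{with }\bar\psi(\fF_i)=L_i. \]
Put $\fK=\bar\psi^{-1}(\fk)$ and $\fR=\Ker\bar\psi$. Modulo $\cB_{c+1}$ they coincide with $\log\tilde K$ and $\log\Ker\phi$. Consequently
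\begin{equation}\label{cong}
\fK\cA\equiv(\tilde K-1)\cA\qquad\mbox{and}\qquad\fR\cA\equiv\Ker\rho\pmod{\cB_{c+1}}.
\end{equation}

We can now justify the evaluation of a Lie polynomial $f$ of degree $d\ge\max(2,n-c)$. Apply (a) and (b) to letters $X_1,\dots,X_r$ of weight one. They show that $\exp f$ lies in the corresponding group $\Gamma_d$. So it is a word $w_f$ built from commutators of length $\ge d$. As $N_{c+d}=1$, its values on $G$ depend only on the arguments modulo $N_{c+1}$. By (b) again, for $a_i\in\fF$,
\[ f(\bar\psi a_1,\dots,\bar\psi a_r)=\psi f(a_1,\dots,a_r). \]
This proves multilinearity. It also shows that $\ell$, $\Phi$ and $\theta$ are induced by the maps defined by the same formulas for $\fF$.

Let $\sym\colon S(\fF)\to\cB$ be the symmetrization. By the Poincar\'e--Birkhoff--Witt theorem it induces an isomorphism $\Q\ot S(\fF)/F^n\cong\cB$. On $\fF\ot S^+\fF$ define
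\[ \mu(y\ot u)=y\sym(u),\qquad \ad(y\ot x^k)=T_x^ky, \]
and write $\bar\xi$ for the image of $\xi\in\fF\ot S^+\fF$ in $S(\fF)$ under multiplication.

\begin{lem}\label{key}
{\rm(a)} For $\xi\in\fF\ot S^k\fF$ we have $\mu\Phi\xi=\sym(\bar\xi)-\frac1{k+1}\ad(\xi)$.

{\rm(b)} In degree $d$ we have $\theta=-\frac1d\ad\circ\,\ell=\mu\Phi\ell$.

{\rm(c)} If $\xi\in\fF\ot S^+\fF$ and $\mu\Phi\xi\in\Q\fF$, then $\bar\xi\in F^n$ and $\xi\equiv\ell\omega$ modulo $F^n$ for some $\omega$. Moreover $\mu\Phi\xi=\theta(\omega)$.
\end{lem}

\pf (a) Take the terms of degree $k$ in $x$ in the identity
\[ \frac{d}{dt}\Big|_{t=0}e^{x+ty}=\sum_{j\ge0}\frac{T_x^jy}{(j+1)!}\,e^x . \]
They give $\sym(yx^k)=\sum_{j=0}^k\frac1{j+1}\binom kj(T_x^jy)x^{k-j}$.

(b) With $T=T_x$ we have
\[ -\ad\ell(a\wedge b\ot x^{d-2})=\frac1{d-1}\sum_{i+j=d-2}T^i\big(\br a{T^jb}+\br{T^ja}b\big). \]
Write $u^iv^j$ for $\br{T^ia}{T^jb}$, so that $T$ acts as $u+v$. The sum becomes
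\[ \frac{(u+v)^{d-1}-v^{d-1}}u+\frac{(u+v)^{d-1}-u^{d-1}}v=\frac{(u+v)^d-u^d-v^d}{uv}. \]
This proves the first equality. The second follows from (a), since $\overline{\ell\omega}=0$.

(c) By (a), $\sym(\bar\xi)\in\Q\fF$. But $\bar\xi$ has only terms of degree $\ge2$, and $S(\fF)/F^n$ is a free module. Hence $\bar\xi\in F^n$. After removing the components of weight $\ge n$ from $\xi$ we have $\bar\xi=0$. The kernel of the multiplication $\fF\ot S^k\fF\to S^{k+1}\fF$ is the image of $\ell$, and (b) gives the last assertion.\eop

\pfof{Theorem \ref{main}} By Lemma \ref{coef} it suffices to show that $D=\DD n{\Lambda/m\Lambda}$ equals $\Delta_m$ when $m=0$ or no prime factor of $m$ is invertible in $\Lambda$. In the latter case all prime factors of $m$ are at least $n-1$.

Since $n-c=2$, Lemma \ref{free}(b) applies to every product of two or more factors. Modulo $\cB_{n-1}$, the module $\cA_1$ is spanned by products of at most $c$ elements of $\fF$, hence by $\sym(S^+\fF)$. So (\ref{cong}) gives $(\tilde K-1)\cA_1=\mu(\fK\ot S^+\fF)$. Looking at the basis of $\cA$ we also find $\cA_2=\fM+\mu(\fF\ot S^+\fF)$. Therefore
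\begin{equation}\label{J2}
J\cap\cA_2=m\fM+\mu\big((\fK+m\fF)\ot S^+\fF\big).
\end{equation}

\smallskip\noindent{\em Step 1: $U_m\subset D$.} Let $\omega$ satisfy the condition defining $U_m$, and lift it to an element $\tilde\omega$ over $\fF$. Then
\[ \Phi\ell\tilde\omega\in(\fK+m\fF)\ot S^+\fF+\fF\ot(\fR S(\fF)\cap S^+\fF)+F^n . \]
The map $\mu$ sends the first summand into $J$, the second into $\Ker\rho$ by (\ref{cong}), and the third to zero. By Lemma \ref{key}(b), $\theta(\tilde\omega)\in J+\Ker\rho$. By Lemma \ref{free}(c), $\theta(\omega)=\psi\theta(\tilde\omega)\in D$.

\smallskip\noindent{\em Step 2: $\phi(\Gamma_2\cap(1+J))\subset U_mN_2^m$.} Let $W\in\fM\cap J$. By (\ref{J2}) and the bijectivity of $\Phi$,
\begin{equation}\label{W}
W=mW_0+\mu\Phi\xi,\qquad W_0\in\fM,\quad\Phi\xi\in(\fK+m\fF)\ot S^+\fF .
\end{equation}
Lemma \ref{key}(c) gives $\xi\equiv\ell\omega$ modulo $F^n$ and $W=mW_0+\theta(\omega)$. The image of $\omega$ in $\Omega$ satisfies the condition defining $U_m$. So $\psi(W)\in U_m+mN_2=U_mN_2^m$.

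\smallskip\noindent{\em Step 3: the $m$-th powers.} Let $w\in\Gamma\cap(1+J)$. Since $J\subset m\cA_1+\cA_2$, we can write $w=g^mw'$ with $w'\in\Gamma_2$. For $m=0$ we are done. For $m>0$, note that $m$ divides $\binom mj$ whenever $j$ is prime to $m$. So unless $n-1$ is a prime dividing $m$, all $m$-th powers lie in $1+J$. Then $w'\in1+J$, and $D=U_mG^m$ follows from Steps 1 and 2.

Suppose that $p=n-1$ is a prime dividing $m$. Then $\binom mp\equiv m/p$ modulo $m$, so
\begin{equation}\label{pow}
g^m-1\equiv\tfrac mp(g-1)^p\pmod{m\cA_1}\qquad\mbox{for all }g\in\Gamma .
\end{equation}
Since $\cA_{p+1}=0$, it follows that $g^{pm}\in1+J$. For $v\in\phi^{-1}(V)$ we have
\[ \tfrac mp(v-1)^p=(v^{m/p}-1)(v-1)^{p-1}\in\big((\tilde K-1)\cA+\cA_2+m\cA_1\big)\cA_{p-1}\subset J, \]
so $v^m\in1+J$. Hence $\Delta_m\subset D$.

Conversely, (\ref{pow}) applied to $w=g^mw'$ gives $\frac mp(g-1)^p+\log w'\in J\cap\cA_2$. Make the letters commute and kill those of weight $\ge2$; this kills $\fM$. Then (\ref{J2}) shows that $\frac mpa^p=0$ in $S^pA$, where $a$ is the class of $\phi(g)$ in
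\[ A=\fF/(\fK+m\fF+\fF_2)=G/KN_2G^m. \]
Being annihilated by $m$, the group $A$ is a direct sum of cyclic groups of prime power order. Projecting to a summand not annihilated by $m/p$, we see that the corresponding coordinate of $a$ is divisible by $p$. Thus $g=u^pv$ with $u\in\Gamma$ and $\phi(v)\in V$. Hence $w=u^{pm}v^mw''$ with $w''\in\Gamma_2\cap(1+J)$. As $N_2\subset V$, Step 2 gives $\phi(w)\in\Delta_m$.\eop

\pfof{Corollary \ref{normal}} Replacing $K$ by the preimage of $\fk+mL$, we may take $m=0$. Let $U'$ be the span of the stated elements. Each of them is $\ad(\xi)$ for some $\xi\in\fk\ot S^sL$ with $\bar\xi\in F^n$. Such a $\xi$ is congruent to some $\ell\omega$ modulo $F^n$. As $\fk$ is an ideal, $\Phi$ preserves $\fk\ot S^+L$. So $\ad(\xi)=-(s+1)\theta(\omega)\in U_0$.

Conversely, every element of $U_0=\DD n\Lambda$ is $\psi(W)$ with $W$ as in (\ref{W}). Now $\Phi$ restricts to a bijection of $\fK\ot S^+\fF$, so $\xi=\sum_s\xi_s$ with $\xi_s\in\fK\ot S^s\fF$. By Lemma \ref{key}, $\bar\xi_s\in F^n$ and $\mu\Phi\xi_s=-\ad(\xi_s)/(s+1)$. For $s\le n-3$ this maps into $U'$.

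Modulo $F^n$, the remaining term $\xi_{n-2}$ is an element of $P\ot S^{n-2}(\fF/\fF_2)$ with product zero, where $P$ is the image of $\fK$ in $\fF/\fF_2$. We may replace both modules by finitely generated ones and choose a basis $a_i$ such that $P$ is spanned by elements $t_ia_i$ with $t_1\mid t_2\mid\cdots$. Comparing the coefficients of each monomial shows that $\xi_{n-2}$ is a linear combination of elements $\ell(t_j\,a_i\wedge a_j\ot u)$ with $i<j$. By the formula for $\theta$, its contribution to $\psi(W)$ is therefore a combination of elements $t\br ab$ for which
\[ a\in L_\alpha,\quad b\in L_\beta,\quad \alpha+\beta=n-1,\quad ta\in k+L_{\alpha+1},\quad tb\in k'+L_{\beta+1}\qquad(k,k'\in\fk). \]
Here $kb-k'a\in F^n$, so $T_bk-T_ak'=-2t\br ab$ lies in $U'$. Since $2$ is invertible, the proof is complete.\eop

\section{The primes between $n/2$ and $n$}

In this section $p$ is an odd prime with $p<n<2p$, and we take $\Lambda=\Z_{(p)}$ and $c=p-1$. Thus $L$ is the Lie algebra of $G/N_p$. The group $G$ itself need not correspond to a Lie algebra. Nevertheless $\theta$ is defined on $\Omega_p$, because $p\ge n-c$. Put
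\[ U^{(p)}=\theta\big\{\,\omega\in(L\wedge L)\ot S^{p-2}L\ \big|\ \ell\omega\in\fk\ot S^{p-1}L+F^n\,\big\}. \]

\begin{satz}\label{mid}
If $K$ is normal then $U^{(p)}\subset\DD n{\Z_{(p)}}\subset U^{(p)}[K,G]$. In particular, if $K$ is central then
\[ \DD n{\Z_{(p)}}=U^{(p)} . \]
\end{satz}

\begin{bem}\rm
Take $K=1$. Together with Theorem \ref{main}, this determines the integral dimension subgroups $D_n$ of every finite $p$-group for all $n<2p$. For $p<n<2p$, the quotient $D_n(G)/G_n$ is the image under $\theta$ of the kernel of the Koszul map
\[ (L\wedge L)\ot S^{p-2}L\longrightarrow(L\ot S^{p-1}L)/F^n . \]
For each $n$ with $p+2\le n<2p$ this image can be nonzero, by \cite[Theorem 1.2]{Tu}.
\end{bem}

The proof uses one of the Eulerian idempotents modulo $p$. Let $\epsilon_i$ be the projection of $\cB$ onto its summand $\Q\sym(S^i\fF)$. Thus $\epsilon_i(g)=(\log g)^i/i!$ for $g\in\Gamma$.

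\begin{lem}\label{adams}
The projection $\epsilon=\epsilon_1+\epsilon_p$ maps $\cA$ into itself.
\end{lem}

\pf Let $t$ be a primitive root modulo $p$. The operator $\Psi=\sum t^i\epsilon_i$ sends $g\in\Gamma$ to $g^t$, so it preserves $\cA$. For $0\le i<n$ we have $t^i\equiv t$ modulo $p$ only if $i=1$ or $i=p$. Hence the monic polynomials $(x-t)(x-t^p)$ and $\prod_{i\ne1,p}(x-t^i)$, $0\le i<n$, generate the unit ideal of $\Z_{(p)}[x]$. So $\epsilon$ is a polynomial in $\Psi$ with coefficients in $\Z_{(p)}$.\eop

\pfof{Theorem \ref{mid}} We use the notation of section 2 with $m=0$. For $\xi\in\fF\ot S^{p-1}\fF$, the element $\mu\Phi\xi$ is a $\Lambda$-linear combination of products of $p$ entries of $\xi$. By Lemma \ref{free}(b) it lies in $\cA$, and the entries may be changed modulo $\cB_p$.

Let $\omega$ be as in the definition of $U^{(p)}$, and let $\tilde\omega$ be a lift to $\fF$. Then
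\[ \ell\tilde\omega\in\fK\ot S^{p-1}\fF+\fF\ot\fR S^{p-2}\fF+F^n. \]
By (\ref{cong}), the entries from $\fF$, $\fK$ and $\fR$ may be replaced by elements of the two-sided ideals $\cA_1$, $(\tilde K-1)\cA$ and $\Ker\rho$ respectively. The formula for $\Phi$ then shows that $\theta(\tilde\omega)=\mu\Phi\ell\tilde\omega$ lies in $J+\Ker\rho$. This proves the first inclusion.

For the second, consider first an alphabet of two letters $X,Y$ of weight one. By Lemma \ref{free}(a), $\log(e^Ye^X)\equiv X+Y+C$ modulo $\cB_p$, with $C\in\fF_2$. Since $C^p=0$,
\[ \epsilon_p\big((e^Y-1)(e^X-1)\big)=\frac1{p!}\big((X+Y+C)^p-X^p-Y^p-C^p\big). \]
The mixed multinomial coefficients are divisible by $p$. So the right hand side is $\sym(\bar\xi_0)$ for some $\xi_0=Y\ot u+C\ot u'$ with $u,u'\in S^{p-1}\fF$. Put
\[ \lambda_0=\epsilon\big((e^Y-1)(e^X-1)\big)-\mu\Phi\xi_0 . \]
This element lies in $\cA_2$ by Lemma \ref{adams}, and in $\Q\fF$ by Lemma \ref{key}(a). By Lemma \ref{free}(a), $\exp\lambda_0$ belongs to the commutator subgroup of the local group generated by $e^X$ and $e^Y$.

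Return to the general alphabet, and substitute $\log s$ for $Y$ and $\log g$ for $X$, where $s\in\tilde K$ and $g\in\Gamma$. In $\mu\Phi\xi_0$ these logarithms may be replaced by congruent elements of $\fK$ and $\fF$. As $\fK$ is an ideal, we obtain
\begin{equation}\label{eps}
\epsilon\big((s-1)(g-1)\big)\in\log[\tilde K,\Gamma]+\mu\Phi(\fK\ot S^{p-1}\fF).
\end{equation}
Here $[\tilde K,\Gamma]$ is a local normal subgroup of $\Gamma_2$, so its logarithm is an ideal of $\fM$.

Now let $w\in\Gamma\cap(1+J)$. Then $w\in\Gamma_2$, and $W=\log w\in J$ is a $\Lambda$-linear combination of products $(s-1)(g-1)$. Since $\epsilon W=W$, (\ref{eps}) gives $W=\lambda+\mu\Phi\xi$ with $\lambda\in\log[\tilde K,\Gamma]$ and $\xi\in\fK\ot S^{p-1}\fF$. By Lemma \ref{key}(c), $\xi\equiv\ell\omega$ modulo $F^n$ for some $\omega$ of degree $p$, and $W=\lambda+\theta(\omega)$. Hence $\phi(w)\in U^{(p)}[K,G]$.\eop

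\section{The fourth relative dimension subgroup}

We now drop all assumptions on $G$, $\cN$, $K$ and $R$. By Lemma \ref{coef} with $\Lambda=\Z$ it suffices to consider $R=\Z/m\Z$, $m\ge0$. The group $\DD4R$ is the union of the corresponding groups for the finitely generated subgroups $H$, with $N_i\cap H$ and $K\cap H$ in place of $N_i$ and $K$. So we may suppose that $G/N_2$ is finitely generated.

By the elementary divisor theorem, there are generators $x_1,\dots,x_r$ of $G$ modulo $N_2$ such that
\[ G/KN_2=\bigoplus_{i=1}^r(\Z/e_i\Z)\,\bar x_i,\qquad e_1\mid e_2\mid\dots\mid e_r . \]
The values $e_i=0$ and $e_i=1$ are allowed. Put $d_i=\gcd(e_i,m)$ and $E=K\cdot\DD3R$. The group $E$ is known explicitly from the case $n=3$ of Theorem \ref{main}, that is, from \cite{Ha}.

\begin{satz}\label{four}
The group $\DD4{\Z/m\Z}$ consists of the elements
\[ x_1^{n_1}\cdots x_r^{n_r}\ \prod_{i<j}[x_i,x_j^{a_{ij}}]\ \prod_k[z_k,x_k]^{d_k}\ h,\qquad z_k\in N_2,\quad h\in N_2^mN_4, \]
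where the integers $n_i$ and $a_{ij}$ $(i\le j)$ and the elements $z_k$ satisfy the following conditions.
\begin{enumerate}
\item[\rm(1)] $m\mid n_i$ for all $i$, $\ e_j\mid a_{ij}$ for $i\le j$, and $d_i\mid\binom{a_{ij}}2$ for $i<j$.
\item[\rm(2)] $a_{ii}\equiv\binom{n_i}2$ modulo $m$, and $\binom{a_{ii}}2\equiv\binom{n_i}3$ modulo $d_i$, for all $i$.
\item[\rm(3)] For all $k$, the element $u_k=\prod_{i\le k}x_i^{a_{ik}}\prod_{j>k}x_j^{-a_{kj}}\cdot z_k^{d_k}$ lies in $E$.
\end{enumerate}
\end{satz}

\begin{bem}\rm
For $m=0$, $K=1$ and $\cN=\gamma$ this is a form of Tahara's description of $D_4(G)$ \cite{Ta,Gu}. The Fox calculus below follows \cite{Gu,MP1,MP2}, where the integral case with $\cN=\gamma$ and $K$ normal is studied. The point here is that $R$, $K$ and $\cN$ are arbitrary.
\end{bem}

\pfof{Theorem \ref{four}} Assume $N_4=1$, and use Lemma \ref{free}(c) with $\Lambda=\Z$ and $c=1$. We take $r$ letters of weight one, whose exponentials map to the $x_i$ and are denoted by the same symbols. Put $t_i=x_i-1$ and
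\[ \fe=(\tilde K-1)\cA+m\cA+\cA_3 . \]
As in the proof of Lemma \ref{free}(c), $\Gamma\cap(1+\fe)=\phi^{-1}(E)$. For $w\in\Gamma$ write $w-1=\sum_x(\partial_xw)(x-1)$, where $x$ runs through the generators of $\Gamma$. The coefficient $\partial_xw$ is unique modulo $\cA_{4-{\rm wt}(x)}$. Since $J=\fe\cA_1$,
\begin{equation}\label{fox}
w-1\in J\iff\partial_xw\in\fe+\cA_{4-{\rm wt}(x)}\quad\mbox{for all }x .
\end{equation}
We abbreviate $\partial_{x_k}$ to $\partial_k$. Note that $d_it_i\in\fe+\cA_2$, so that $d_it_i\cA_1\subset\fe$.

Modulo $m\cA_1$, the map $w\mapsto w-1$ is additive on products of elements of $\Gamma_2$ and powers $x_i^{n_i}$ with $m\mid n_i$. It vanishes on $\Gamma_2^m$. Also
\begin{equation}\label{c0}
[x_i,x_j]-1=(t_it_j-t_jt_i)(1-t_i-t_j),\qquad [x_i,x_j^a]=[x_i,x_j]^a\,[x_j,[x_i,x_j]]^{\binom a2}.
\end{equation}
Let $m\mid n_i$, $z\in\Gamma_2$, $i<j$ and $e_j\mid a$. Then modulo $J$,
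\begin{align}
x_i^{n_i}-1&\equiv\Big(\tbinom{n_i}2t_i+\tbinom{n_i}3t_i^2\Big)t_i,\label{c1}\\
[z,x_k]^{d_k}-1&\equiv(z^{d_k}-1)\,t_k,\label{c2}\\
[x_i,x_j^a]-1&\equiv\Big(x_i^a-1-\tbinom a2(t_i^2+t_it_j)\Big)t_j-(x_j^a-1)\,t_i.\label{c3}
\end{align}
The first two congruences are direct. For the third, expand (\ref{c0}) and discard the cubic terms whose coefficient is a multiple of $e_j$. What remains is $a(t_it_j-t_jt_i)-\binom a2(t_j^2t_i+t_it_j^2)$.

Suppose that (1) and (2) hold. Then the coefficient of $t_i$ in (\ref{c1}) is congruent to $x_i^{a_{ii}}-1$ modulo $\fe$, and the term $\binom a2(t_i^2+t_it_j)$ in (\ref{c3}) lies in $\fe$. Moreover, $g\mapsto g-1$ is a homomorphism from $\tilde K\Gamma_2$ to $\cA/\fe$. Hence a lift $w$ of an element of the stated form satisfies
\[ w-1\equiv\sum_k(u_k-1)\,t_k\pmod J . \]
By (\ref{fox}), $w-1\in J$ if and only if (3) holds. It remains to show that every $w\in\Gamma\cap(1+J)$ has the stated form, with (1) and (2).

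The constant terms in (\ref{fox}) show that all exponent sums of $w$ are divisible by $m$. So modulo $\Gamma_2^m$,
\[ w=\prod_ix_i^{n_i}\ \prod_{j<l}[x_j,x_l]^{\alpha_{jl}}\prod_{j<l,\ i\le l}[x_i,[x_j,x_l]]^{c_{ijl}}\ \prod_{y,k}[y,x_k]^{\beta_{yk}}, \]
where $m\mid n_i$ and $y$ runs through the generators of weight two. Condition (\ref{fox}) for $y$ gives $d_k\mid\beta_{yk}$.

The derivatives $\partial_kw$ vanish in the commutative quotient
\[ \bar\cA=R(G/KN_2)/I_R^3(G/KN_2) \]
of $\cA/\fe$. Additively, $\bar\cA$ is the direct sum of $R$, of the groups $(\Z/d_i\Z)t_it_j$ for $i<j$, and of the groups $C_i$ generated by $t_i,t_i^2$ with relations $mt_i=d_it_i^2=e_it_i+\binom{e_i}2t_i^2=0$. Thus
\begin{equation}\label{Ci}
\alpha t_i+\beta t_i^2=0\iff\mbox{there is }a\in e_i\Z\mbox{ with }a\equiv\alpha\ ({\rm mod}\ m),\ \tbinom a2\equiv\beta\ ({\rm mod}\ d_i).
\end{equation}
In $\bar\cA$, the commutator $[x_j,x_l]$ contributes $t_j$ to $\partial_l$ and $-t_l$ to $\partial_j$. The commutator $[x_i,[x_j,x_l]]$ contributes $t_it_j$ to $\partial_l$ and $-t_it_l$ to $\partial_j$. The commutators $[y,x_k]$ contribute nothing to the $\partial_i$.

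Fix $j<l$. For $i<l$, the coefficient of $t_it_l$ in $\partial_jw$ is $-c_{ijl}$, so $d_i\mid c_{ijl}$. The $C_l$-component of $\partial_jw$ is $-(\alpha_{jl}t_l+c_{ljl}t_l^2)$. By (\ref{Ci}) there is $a_{jl}\in e_l\Z$ with $a_{jl}\equiv\alpha_{jl}$ modulo $m$ and $\binom{a_{jl}}2\equiv c_{ljl}$ modulo $d_l$. By (\ref{c0}), we can now rewrite $w$ modulo $\Gamma_2^m$ as
\[ \prod_ix_i^{n_i}\ \prod_{i<j}[x_i,x_j^{a_{ij}}]\ \prod_k[z_k,x_k]^{d_k},\qquad z_k\in\Gamma_2 . \]

Finally, compute the derivatives in $\bar\cA$ once more, from (\ref{c1})--(\ref{c3}). For $i<j$, the coefficient of $t_it_j$ in $\partial_jw$ is $-\binom{a_{ij}}2$, so $d_i\mid\binom{a_{ij}}2$. The $C_i$-component of $\partial_iw$ is $\binom{n_i}2t_i+\binom{n_i}3t_i^2$, so (\ref{Ci}) provides $a_{ii}\in e_i\Z$ satisfying (2). This gives (1) and (2), and the theorem follows.\eop

\end{document}
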